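\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Q{{\mathbb Q}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\B{B\mathrm{aut}_1}
\def\g{\mathfrak g}
\numberwithin{equation}{section}

\begin{document}
\title[Projective spaces and finite classifying spaces]{Rational non-realization of projective spaces and a sharp splitting theorem for classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P62; Secondary 55R35, 55P15}

\begin{abstract}
Lupton and Smith proved that $\mathbb CP^2$, $\mathbb CP^3$ and $\mathbb CP^4$ are not, rationally, classifying spaces $\B(X)$ of simply-connected $\pi$-finite spaces. We prove this for all projective spaces. More generally, a finite complex whose odd rational homotopy lies in a single degree $q$ is such a classifying space if and only if it is rationally a product of $q$-spheres. The main step is a splitting theorem: if $\B(X)$ has top homotopy group in degree $q\geq 3p$ and no homotopy strictly between degrees $p$ and $q$, then its last $k$-invariant vanishes. The bound $3p$ is sharp. We also realize a finite complex with nonzero even rational homotopy, whose odd homotopy lies in two degrees.
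\end{abstract}

\keywords{Rational homotopy theory, classifying spaces, projective spaces, Sullivan models, derivations.}
\maketitle

\section{Introduction}

Fibrations with fibre $X$ over simply-connected bases are classified by maps to $\B(X)$, the classifying space of the monoid of self-maps of $X$ homotopic to the identity \cite{M,St}. Sullivan \cite{S} described its rational homotopy type through the derivations of the minimal model of $X$. Schlessinger asked which rational homotopy types arise in this way (see \cite[p.~519]{FHT}).

Lupton and Smith \cite{LS1} took up this question for \emph{$\pi$-finite} $X$, that is, for fibres with finitely many nonzero homotopy groups. They asked in particular which finite complexes occur. Odd spheres do, and they realized certain products of two odd spheres. On the other hand, they excluded $S^4$ and $\mathbb CP^2$, and later $\mathbb CP^3$ and $\mathbb CP^4$ \cite{LS2}. Bai, Liu and Xie \cite{BLX} excluded the spaces with minimal model $(\Lambda(t,e),de=t^k)$ when $X$ is $c$-connected and $|e|\leq 5c+2$.

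For even spheres, low dimensions were treated in \cite{LS3,BL}, and Bai, Liu and Zha \cite{BLZ1} then excluded every $S^{2n}$. The same authors classified the realizations of $K(\Q,n)\times K(\Q,n+2)$ in \cite{BLZ2}. These results leave open the case of $\mathbb CP^n$ for $n\geq5$.

We settle the problem for all projective spaces as a consequence of the following theorem. Call a space \emph{finite} if its total rational cohomology is finite-dimensional.

\begin{theorem}\label{main}
Let $X$ be a non-contractible $\pi$-finite space such that $Y=\B(X)$ is finite. Let $q$ be the largest degree with $\pi_q(Y)\neq0$, and put $s=\dim\pi_q(Y)$. Suppose that $\pi_i(Y)=0$ for all odd $i$ with $q/3<i<q$. Then $q$ is odd and
$$Y\simeq Y'\times (S^q)^s,\qquad \pi_i(Y')=0\ \text{ for } i>q/3.$$
In particular, $Y$ has Euler characteristic zero.
\end{theorem}

\begin{corollary}\label{cor}
Let $Y$ be a finite space whose odd homotopy is nonzero in exactly one degree $q$. Then $Y\simeq\B(X)$ for some $\pi$-finite $X$ if and only if $Y$ is a product of copies of $S^q$.

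In particular, no space with cohomology $\Q[t]/(t^{n+1})$, where $|t|$ is even and $n\geq1$, is realized by a $\pi$-finite space. This includes $\mathbb CP^n$ and $\mathbb HP^n$ for all $n\geq 1$, and $\mathbb OP^2$.
\end{corollary}

The corollary also excludes all powers of these spaces, all iterated $\mathbb CP^1$-bundles (Bott manifolds), and all simply-connected closed $4$-manifolds. Most of the work goes into the next theorem, which does not assume that $\B(X)$ is finite and allows any ranks.

\begin{theorem}\label{split}
Let $X$ be a non-contractible $\pi$-finite space, and define $Y$, $q$ and $s$ as above. Let $p\geq2$ be such that $\pi_i(Y)=0$ for $p<i<q$. Assume one of the following:
\begin{enumerate}
\item $q\geq 3p$;
\item $q=3p-1$, $p$ is even, and either $s=1$ or $\dim\pi_p(Y)<2s^2+s-2$.
\end{enumerate}
Then $Y\simeq Y'\times K(\Q^s,q)$, where $\pi_i(Y')=0$ for $i>p$.
\end{theorem}

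Both bounds in Theorem \ref{split} are sharp, and the hypothesis on odd homotopy in Theorem \ref{main} and Corollary \ref{cor} cannot be dropped.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For every even $p\geq2$ and every $s\geq2$, there is a $\pi$-finite $X$ such that the only nonzero homotopy groups of $\B(X)$ are $\pi_p=\Q^{2s^2+s-2}$ and $\pi_{3p-1}=\Q^s$, and $\B(X)$ is not a product of Eilenberg--MacLane spaces.
\item There is a $\pi$-finite $X$ such that $\B(X)$ is finite and its only nonzero homotopy groups are $\pi_2=\Q$, $\pi_3=\Q^{46}$ and $\pi_5=\Q^9$.
\end{enumerate}
\end{theorem}

As far as we know, (2) is the first finite classifying space of a $\pi$-finite space with nonzero even homotopy. We do not decide whether a non-contractible one can have nonzero Euler characteristic.

Our starting point is an idea of Bai, Liu and Zha (\cite[Section 3]{BLZ1}, \cite[Propositions 4.3 and 4.5]{BLZ2}). They map an auxiliary Sullivan algebra into the derivations, prove that the constant part of this map is injective, and compare dimensions in complementary degrees. Proposition \ref{inj} and Lemma \ref{middle} below are versions of their arguments. We add that the constant part is also surjective when the derivation homology has a gap. This determines enough of the model of $X$ to produce a Lie subalgebra complementary to the top homotopy group, without computing the homotopy groups below the gap.

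\subsection*{Convention.} Spaces are simply-connected, rational and of finite type. Familiar spaces such as $S^q$ stand for their rationalizations.

\subsection*{Organization.} Section 2 fixes notation and recalls the results we use. Section 3 contains the dimension estimates. The argument then has two branches: Section 4 treats $q\geq 3p-1$ and proves Theorem \ref{split}, and Section 5 treats $q=2p-1$. Section 6 constructs the examples and completes the proofs.

\subsection*{Statement on AI use.} The results and text of this paper were produced by an AI system. No proof relies on a computer calculation.

\section{Preliminaries}

Our reference for rational homotopy theory is \cite{FHT}. Let $X$ be non-contractible and $\pi$-finite, with minimal Sullivan model $(\Lambda V,d)$. Thus $V=V^{\geq2}$ is finite-dimensional. Let $N$ be the largest degree with $V^N\neq0$, and set
$$G=(V^N)^\ast,\qquad s=\dim G .$$

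We write $\Der_k$ for the derivations of $\Lambda V$ that lower degree by $k\in\mathbb Z$, and say that they have degree $k$. With the commutator and the differential $D=[d,-]$, they form a differential graded Lie algebra (DGL) $\Der$. Let $\Der'$ be the sub-DGL spanned by the $\Der_k$ with $k\geq2$ and the cycles of $\Der_1$. Put $\g_k=H_k(\Der)$ for $k\geq1$.

\begin{theorem}[{\cite[p.~313]{S}, \cite{T}}]\label{sul}
The DGL $\Der'$ is a Lie model for $\B(X)$. In particular $\g_k\cong\pi_{k+1}(\B(X))$, and the bracket of $\g$ corresponds up to sign to the Whitehead product.
\end{theorem}

We have $\Der_k=0$ for $k>N$ and $\g_N=\Der_N=G$ (see \cite[Proposition 2.2]{LS1}). So the top homotopy group of $\B(X)$ has rank $s$ and lies in degree $q=N+1$.

The formula $(c\theta)(v)=c\,\theta(v)$ makes $\Der=\Lambda V\otimes V^\ast$ a left $(\Lambda V,d)$-module. The component of $\theta$ in $V^\ast$ is its \emph{constant part}, and the component in $V\otimes V^\ast$ is its \emph{linear part}. By minimality,
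\begin{equation}\label{len}
D(\Lambda^{\geq l}V\otimes V^\ast)\subset \Lambda^{\geq l+1}V\otimes V^\ast .
\end{equation}
Hence boundaries have zero constant part. Moreover, the linear part of $D\theta$ depends only on the constant part $\xi$ of $\theta$. We denote it by $\delta(\xi)$.

We shall also use the following result of Halperin.

\begin{theorem}[{\cite{H}, \cite[Proposition 32.4]{FHT}}]\label{hal}
Let $(\Lambda Z,d)$ be a minimal Sullivan algebra with $Z=Z^{\geq2}$ and $H(\Lambda Z,d)$ both finite-dimensional. For $w\in Z^{\rm odd}$, let $f_w$ be the component of $dw$ in $\Lambda Z^{\rm even}$. Then the quotient of $\Lambda Z^{\rm even}$ by the ideal generated by the $f_w$ is finite-dimensional.
\end{theorem}

\section{Dimension estimates}

\subsection{The auxiliary Sullivan algebra}

Let $(\Lambda V\otimes\Lambda U,\partial)$ be the acyclic closure of $(\Lambda V,d)$, that is, the model of the path fibration of $X$ \cite[Section 16]{FHT}. Here $U^k=\overline{V^{k+1}}$, the differential $\partial$ extends $d$, the cohomology is $\Q$, and
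$$\partial\bar v\in\Lambda^+V\otimes\Lambda U,\qquad \partial\bar v-v\ \text{ is decomposable}.$$
For $u\in\Lambda U$, let $\partial_1u$ be the component of $\partial u$ in $V\otimes\Lambda U$. Thus
\begin{equation}\label{d1}
\partial_1\bar v\in v+V\otimes\Lambda^+U .
\end{equation}

\begin{lemma}\label{lin}
The map $\partial_1$ is injective on $\Lambda^+U$.
\end{lemma}

\begin{proof}
Let $u_j\in\Lambda^jU$ be the nonzero component of $u$ of least wordlength. By (\ref{d1}), the component of $\partial_1u$ in $V\otimes\Lambda^{j-1}U$ is the image of $u_j$ under the derivation $\bar v\mapsto v$. This is nonzero, since $j\geq1$ and the characteristic is zero.
\end{proof}

Let $P=\Lambda V\otimes\Lambda U\otimes G$, with differential $\partial$. For $k\geq0$ it has the differential submodule
$$P_k=\Lambda V\otimes(\Lambda U)^{\leq k}\otimes G .$$

\subsection{The constant part}

Fix $a\geq1$ with $N\geq a+2$, and put $m=N-a-2$. Consider the two conditions
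\begin{itemize}
\item[$(\mathrm G)$] for $a<k<N$, every cycle in $\Der_k$ with zero constant part is a boundary;
\item[$(\mathrm V)$] for $a<k<N$, we have $\g_k=0$.
\end{itemize}
Clearly $(\mathrm V)$ implies $(\mathrm G)$.

\begin{proposition}\label{inj}
Assume $(\mathrm G)$. There is a $\Lambda V$-linear chain map $\Phi:P_m\to\Der$ which is the identity on $G$ and sends $(\Lambda U)^k\otimes G$ into $\Der_{N-k}$. Its constant part
$$\phi:(\Lambda U)^k\otimes G\longrightarrow (V^{N-k})^\ast$$
is injective for $0\leq k\leq m$, and $\delta\phi$ is injective for $1\leq k\leq m$.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is defined on $P_{k-1}$, where $1\leq k\leq m$. Let $u$ be a basis element of $(\Lambda U)^k\otimes G$. Then $\partial u\in\Lambda^+V\cdot P_{k-1}$, so $\Phi(\partial u)$ is a cycle with zero constant part. Its degree $N-k-1$ lies strictly between $a$ and $N$. By $(\mathrm G)$ we may choose $\Phi(u)$ with $D\Phi(u)=\Phi(\partial u)$. This defines $\Phi$ on $P_k$.

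Taking linear parts in $D\Phi=\Phi\partial$ gives
\begin{equation}\label{comm}
\delta\phi=(1\otimes\phi)\,\partial_1 .
\end{equation}
If $\phi$ is injective in degrees below $k$, then $\delta\phi$ is injective in degree $k$ by Lemma \ref{lin} and (\ref{comm}). Hence so is $\phi$. The induction starts with the identity of $G$.
\end{proof}

\begin{proposition}\label{bij}
Assume $(\mathrm V)$. Then $\phi$ is bijective for $0\leq k\leq m$.
\end{proposition}

\begin{proof}
Let $1\leq k\leq m$, and suppose that $\phi$ is bijective in degrees below $k$. A derivation of degree greater than $N-k$ vanishes on $V^{\leq N-k}$. So $\Phi$ restricts to a map
$$P_{k-1}\longrightarrow \Lambda V\otimes (V^{>N-k})^\ast .$$
This map of free modules of finite rank is bijective modulo $\Lambda^+V$, hence bijective.

Take $\xi\in(V^{N-k})^\ast$. The derivation $D\xi$ has degree $N-k-1$ and zero constant part. Since $\Lambda V$ is zero in degree $1$, it vanishes on $V^{\leq N-k}$. Therefore $D\xi=\Phi(z)$ for a cycle $z\in P_{k-1}$, which lies in $(\Lambda V\otimes\Lambda U)^{k+1}\otimes G$. By acyclicity, $z=\partial z'$ with $z'\in(\Lambda V\otimes\Lambda U)^{k}\otimes G\subset P_k$.

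Now $\xi-\Phi(z')$ is a cycle of degree $N-k$, so it is a boundary by $(\mathrm V)$. Its constant part is therefore zero, and $\xi$ lies in the image of $\phi$.
\end{proof}

\subsection{The middle degrees}

We call $k$ a \emph{middle degree} if
$$a+1\leq k\leq N-a-2 .$$
The involution $k\mapsto N-1-k$ preserves the set of middle degrees.

\begin{lemma}\label{middle}
Assume $(\mathrm G)$, and let $k$ be a middle degree. Then
\begin{enumerate}
\item $(\Lambda U)^k=U^k$ and $\dim U^k=\dim U^{N-1-k}$;
\item $\phi$ is bijective in degree $k$;
\item if $U^k\neq0$, then $s=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k'=N-1-k$. Applying Proposition \ref{inj} to $k$ and to $k'$, we get
\begin{align*}
s\dim(\Lambda U)^k&\leq\dim V^{N-k}=\dim U^{k'}\leq s\dim(\Lambda U)^{k'}\\
&\leq\dim V^{N-k'}=\dim U^k\leq\dim(\Lambda U)^k .
\end{align*}
All these inequalities are thus equalities, and the three statements follow.
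\end{proof}

\section{The branch $q\geq 3p-1$}

Throughout this section we assume $(\mathrm V)$ and $N\geq2a+2$, so that $a\leq m$. We say that $\B(X)$ \emph{splits} if it is equivalent to $Y'\times K(G,N+1)$ for a space $Y'$ with $\pi_i(Y')=0$ for $i>a+1$.

\subsection{A criterion for splitting}

\begin{lemma}\label{crit}
Let $\mathcal S\subset\Der$ be a sub-DGL with $\mathcal S_N=0$, such that $H_k(\mathcal S)\to\g_k$ is bijective for $1\leq k<N$. Then $\B(X)$ splits.
\end{lemma}

\begin{proof}
Put $\mathcal S'=\mathcal S\cap\Der'$. We have $DG=0$, and $G$ is central in $\Der'$ because $\Der_k=0$ for $k>N$. So $\mathcal S'\oplus G$ is a sub-DGL of $\Der'$, and it is the direct product of $\mathcal S'$ and $G$. Its inclusion is a quasi-isomorphism. The claim follows from Theorem \ref{sul} and $(\mathrm V)$.
\end{proof}

We construct such an $\mathcal S$ in two situations.

\subsection{The nondegenerate case}

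\begin{proposition}\label{nondeg}
Suppose that $s=1$ and that $(\Lambda U)^k=U^k$ for $1\leq k\leq a$. Then $\B(X)$ splits.
\end{proposition}

\begin{proof}
Write $V^N=\Q y$ and $G=\Q y^\ast$. As in \cite{BLZ2}, define
$$\Sigma:(V^{<N})^\ast\longrightarrow V^{<N},\qquad \Sigma(\xi)=\delta(\xi)(y).$$
Up to sign, $\Sigma$ is contraction with the quadratic part of $dy$. It therefore corresponds to a graded symmetric bilinear form, which pairs $(V^{N-k})^\ast$ with $(V^{k+1})^\ast$ for $1\leq k\leq N-2$.

Let $1\leq k\leq m$. By the hypothesis and Lemma \ref{middle}, we have $(\Lambda U)^k=U^k$. So $\phi:U^k\otimes G\to(V^{N-k})^\ast$ is bijective by Proposition \ref{bij}. The elements of $\phi(\Lambda^+U\otimes G)$ vanish on $y$, so (\ref{d1}) and (\ref{comm}) give
$$\Sigma\phi(\bar v\otimes y^\ast)=v,\qquad \bar v\in U^k .$$
Thus the pairing is perfect for $1\leq k\leq m$. By symmetry it is also perfect for $a+1\leq k\leq N-2$. These two ranges cover all $k$, so $\Sigma$ is bijective.

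Now let
$$\mathcal S=\{\theta\in\Der:\ \theta(V)\subset\Lambda^+V,\ \ \theta(y)\in\Lambda^{\geq2}V\}.$$
This subspace is closed under brackets and contains $d$, so it is a sub-DGL. Also $\mathcal S_N=0$. By (\ref{len}), the quotient complex is
$$\Der/\mathcal S=V^\ast\oplus(V\otimes y^\ast),$$
with differential $\xi\mapsto\Sigma(\xi)\otimes y^\ast$ on $(V^{<N})^\ast$ and zero on the remaining summands. Its homology in positive degrees is $\Q y^\ast$, and $y^\ast$ lifts to a cycle of $\Der$. The long exact sequence shows that Lemma \ref{crit} applies.
\end{proof}

\subsection{The Koszul case}

\begin{proposition}\label{koszul}
Suppose that $U$ is zero in all middle degrees, and that the algebra $E=\Lambda(U^{\leq a})$ is concentrated in degrees at most $a$. Then $\B(X)$ splits.
\end{proposition}

\begin{proof}
We have $V=V'\oplus V''$, with $V'=V^{\leq a+1}$ and $V''=V^{\geq N-a}$. For degree reasons, $\Lambda V'\otimes E$ is closed under $\partial$. It is an acyclic closure of $(\Lambda V',d)$. So the subcomplex $K=\Lambda V'\otimes E\otimes G$ of $P_m$ has homology $G$.

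Let $\mathcal A=\Lambda V'\otimes(V'')^\ast$ be the space of derivations which vanish on $V'$ and send $V''$ into $\Lambda V'$. Note that $[\mathcal A,\mathcal A]=0$. For $u\in E\otimes G$, the derivation $\Phi(u)$ has degree at least $N-a\geq a+2$. It therefore vanishes on $V'$, and its values on $V''$ have degree at most $a$. Hence $\Phi(K)\subset\mathcal A$.

Since $E=(\Lambda U)^{\leq a}$, Proposition \ref{bij} shows that $\phi:E\otimes G\to(V'')^\ast$ is bijective. So $\Phi:K\to\mathcal A$ is an isomorphism. It follows that $\mathcal A$ is a subcomplex of $\Der$ and that
\begin{equation}\label{HA}
H_N(\mathcal A)=G,\qquad H_k(\mathcal A)=0\ \text{ for all integers } k\neq N .
\end{equation}

Because $2(N-a)>N+1$, no term of $d(V'')$ has two factors from $V''$. Thus $d=d_0+\omega$, where $d_0$ preserves wordlength in $V''$ and $\omega\in\mathcal A_{-1}$. Sorting the identity $[d,d]=0$ by wordlength in $V''$ gives $D\omega=[d_0,\omega]=0$. By (\ref{HA}), $\omega=D\beta$ for some $\beta\in\mathcal A_0$. The derivation $\beta$ is locally nilpotent, so $e^\beta$ is an automorphism of $\Lambda V$. Since $[\beta,d]=-\omega$ and $[\beta,\omega]=0$, we have
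$$e^\beta d\,e^{-\beta}=d-\omega=d_0 .$$
We may therefore replace $d$ by $d_0$. This does not change the differential of $\mathcal A$.

Let $\mathcal S$ consist of the derivations which preserve the ideal generated by $V''$. It contains $d_0$, so it is a sub-DGL, and $\Der=\mathcal S\oplus\mathcal A$ as complexes. By (\ref{HA}), Lemma \ref{crit} applies.
\end{proof}

\subsection{Reduction to the two cases}

\begin{proof}[Proof of Theorem \ref{split}]
Put $a=p-1$. Then $(\mathrm V)$ holds, and either $N\geq3a+2$, or $N=3a+1$ with $a$ odd. In both cases $N\geq2a+2$.

\medskip\noindent{\bf Case 1:} $U$ is nonzero in some middle degree. By Lemma \ref{middle}, $s=1$ and $U^k\neq0$ for some middle degree $k\leq(N-1)/2$. Suppose that $U^j\neq0$ with $j\leq a$. Then $U^jU^k\neq0$, so $j+k$ is not a middle degree. Hence $j+k\geq N-a-1$, and
$$j\geq\frac{N-1}{2}-a\geq\frac a2 .$$
Equality $j=a/2$ would force $N=3a+1$ with $a$ even. So $j>a/2$. Consequently $\Lambda U$ has no decomposable elements in degrees at most $a$, and Proposition \ref{nondeg} applies.

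\medskip\noindent{\bf Case 2:} $U$ is zero in all middle degrees. By Proposition \ref{koszul}, we may assume that $\Lambda(U^{\leq a})$ contains a nonzero monomial of degree greater than $a$. Choose one of least wordlength. It has at least two factors, and deleting any factor leaves degree at most $a$. Its degree is thus at most $2a$. By Lemma \ref{middle}, its degree is at least $N-a-1\geq2a$.

It follows that $N=3a+1$ and that the monomial is a product of two elements of $U^a$. Since $a$ is odd, $n=\dim U^a$ is at least $2$. Also $U^j=0$ for $j<a$, because $U^jU^a$ lies in a middle degree. If $s=1$, Proposition \ref{nondeg} applies.

Suppose that $s\geq2$. By Proposition \ref{bij},
$$V=V^{a+1}\oplus V^{2a+1}\oplus V^{3a+1},$$
where the summands have dimensions $n$, $sn$ and $s$. Decomposable elements of $\Lambda V$ have degree at least $2a+2$. Hence
$$\Der_a=\Hom(V^{2a+1},V^{a+1})\oplus\Hom(V^{3a+1},V^{2a+1}),$$
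which has dimension $sn^2+s^2n$. By (\ref{len}), $D$ sends it into $\Hom(V^{3a+1},\Lambda^2V^{a+1})$, which has dimension $s\binom{n+1}2$. Again by (\ref{len}), $D$ kills every element of $\Der_{a+1}$ with zero constant part. So the boundaries in $\Der_a$ have dimension at most $n$. We conclude that
$$\dim\pi_p(Y)=\dim\g_a\geq s\binom n2+(s^2-1)n\geq 2s^2+s-2 .$$
This contradicts hypothesis (2).
\end{proof}

\section{The branch $q=2p-1$}

Here the gap is too short for Section 4, and we use Whitehead squares instead. When $s=1$, the next proposition recovers the non-realization of even spheres proved in \cite{BLZ1}.

\begin{proposition}\label{quad}
Suppose that $N=2e$ with $e$ odd, that $\g_k=0$ for $e<k<N$, and that $\g_{e-1}=0$ if $e>1$. If $[\alpha,\alpha]\neq0$ for every nonzero $\alpha\in\g_e$, then $\g_e=0$.
\end{proposition}

\begin{proof}
If $e=1$, then $V=V^2$ and $\Der_1=0$. So let $e\geq3$.

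Let $\theta\in\Der_e$ be a cycle with zero constant part. Then $[\theta,\theta]$ has zero constant part and degree $N$, so it is zero. By hypothesis, $\theta$ is a boundary. Thus $(\mathrm G)$ holds with $a=e-2$, and the middle degrees are $e-1$ and $e$.

By Lemma \ref{middle}, $\phi:(\Lambda U)^e\otimes G\to(V^e)^\ast$ is bijective. By Proposition \ref{inj}, $\delta$ is then injective on $(V^e)^\ast$. So every cycle in $\Der_e$ has zero constant part, and is therefore a boundary.
\end{proof}

\section{Realizations and proof of the main theorem}

In the examples, generators are grouped into column vectors, on which rational matrices act.

\subsection{A nonzero cubic $k$-invariant}

\begin{proof}[Proof of Theorem \ref{sharp}\,(1)]
Take generators $x_1,x_2$ of degree $p$, two vectors $u_1,u_2$ of $s$ generators of degree $2p-1$, and a vector $y$ of $s$ generators of degree $3p-2$. Set
$$dx_i=0,\qquad du_i=0,\qquad dy=x_1u_1+x_2u_2 .$$
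Let $A$, $W$ and $C$ be the spans of the generators of these three degrees. Every derivation of positive degree lies in the sum of
$$C^\ast,\quad W^\ast,\quad \Hom(C,A),\quad A^\ast,\quad \Hom(C,W),\quad \Hom(W,A),\quad \Hom(C,\Lambda^2A).$$
On these summands, the nonzero differentials are
$$W^\ast\xrightarrow{\cong}\Hom(C,A),\qquad A^\ast\hookrightarrow\Hom(C,W),\qquad \Hom(W,A)\twoheadrightarrow\Hom(C,\Lambda^2A).$$
The last map has a kernel of dimension $4s-3s=s$. Hence $\g_{3p-2}=C^\ast$, $\dim\g_{p-1}=2s^2-2+s$, and all other $\g_k$ vanish.

Since $s\geq2$, we can choose $s\times s$ matrices $B_1,B_2$ and a vector $c\in\Q^s$ with $[B_1,B_2]c\neq0$. Define $\theta\in\Der_{p-1}$ and $\eta\in\Der_{2p-1}$ by
\begin{gather*}
\theta(u_1)=x_2c,\qquad \theta(u_2)=-x_1c,\qquad \theta(y)=B_1u_1+B_2u_2,\\
\eta(u_1)=B_2c,\qquad \eta(u_2)=-B_1c,
\end{gather*}
and by zero on the other generators. Then
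$$D\theta=0,\qquad D\eta=-\theta^2,\qquad [\theta,\eta](y)=[B_1,B_2]c .$$
So the triple Massey bracket $\langle\theta,\theta,\theta\rangle$ is a nonzero element of $\g_{3p-2}$. It has no indeterminacy, because $\g_{2p-1}=0$. Massey brackets are preserved by quasi-isomorphisms and vanish in an abelian DGL with zero differential. Hence $\B(X)$ is not a product of Eilenberg--MacLane spaces.
\end{proof}

\subsection{A finite classifying space with even homotopy}

The next model consists of the equations $x_iz_j=0$ together with some of their linear syzygies. It was suggested by the use of obstructed deformations of negative weight on Hilbert schemes of points, as in \cite{J}.

\begin{proof}[Proof of Theorem \ref{sharp}\,(2)]
Let $I$ be the $2\times2$ identity matrix, and put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad T=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
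For $k=1,\dots,5$, let $(S_{k1},S_{k2})$ run through
$$(I,0),\quad (R,0),\quad (0,I),\quad (0,T),\quad (T,R).$$
The Kronecker products $\beta_{ki}=S_{ki}\otimes J$ are skew-symmetric $4\times4$ matrices.

Let $z,u_1,u_2,y$ be vectors of four generators each. Let $V^2$ be spanned by $x_1,x_2,z$, let $V^3$ be spanned by $u_1,u_2$, and let $V^4$ be spanned by $y,w_1,\dots,w_5$. Set $dV^2=0$ and
$$du_i=x_iz,\qquad dy=x_1u_2-x_2u_1,\qquad dw_k=z^{t}\beta_{k1}u_1+z^{t}\beta_{k2}u_2 .$$
Then $d^2=0$, since $z^t\beta_{ki}z=0$. The dimensions of $V^2,V^3,V^4$ are $6,8,9$.

We have $\Der_3=(V^3)^\ast$ and $\Der_2=(V^2)^\ast\oplus\Hom(V^4,V^2)$. Evaluating on $y$ shows that $D$ embeds $(V^3)^\ast$ in $\Hom(V^4,V^2)$. Evaluating on $u_1,u_2$ shows that $D$ is injective on $(V^2)^\ast$. Therefore
$$\dim\g_4=9,\qquad \g_3=0,\qquad \dim\g_2=54-8=46 .$$

Let $\theta\in\Der_1$. Write $\theta(u_i)=\ell_iz+m_i$, where $\ell_i$ is a $4\times4$ matrix and the entries of the vector $m_i$ are linear in $x_1,x_2$. The differential maps $V^3$ isomorphically onto the span of the $x_iz_j$. So these data extend to a cycle exactly when $\theta(dV^4)$ lies in that span, and the extension is unique. This condition says that
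$$x_1m_2=x_2m_1,\qquad \beta_{k1}\ell_1+\beta_{k2}\ell_2\ \text{ is skew-symmetric for all } k .$$
The first equation means that $m_i=x_ic$ for some $c\in\Q^4$. The boundaries are the cycles with $\ell_1,\ell_2$ scalar and $c$ arbitrary.

The conditions for $k=1,2$ say that $\operatorname{diag}(J,0)\ell_1$ and $\operatorname{diag}(0,J)\ell_1$ are skew-symmetric. Equivalently, $\ell_1$ is block diagonal with scalar blocks, so $\ell_1=t_1R\otimes I$ modulo scalars. The same argument in an eigenbasis of $T$ turns the conditions for $k=3,4$ into $\ell_2=t_2T\otimes I$ modulo scalars. The last condition asks that $(t_1-t_2)TR\otimes J$ be skew-symmetric. As $TR\otimes J$ is symmetric and nonzero, this means $t_1=t_2$.

Hence $\g_1$ is one-dimensional, spanned by the cycle $\theta$ with $\ell_1=R\otimes I$, $\ell_2=T\otimes I$ and $m_i=0$. It satisfies $\theta(y)=\ell_1u_2-\ell_2u_1$, so
$$\theta^2(y)=[\ell_1,\ell_2]z\neq0 .$$
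Every boundary in $\Der_2$ sends $y$ to a vector with entries linear in $x_1,x_2$. So $[\theta,\theta]$ is nonzero in $\g_2$.

The minimal model of $\B(X)$ thus has a single even generator $t$, of degree $2$, and a generator $e$ with $de=t^2$. It is obtained from the model of $S^2$ by adjoining finitely many odd generators. Its cohomology is therefore finite-dimensional.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Lambda Z,d)$ be the minimal model of $Y$. Generators of the top degree $q$ occur in no differential, so $q$ is odd by Theorem \ref{hal}. If $Z=Z^q$, there is nothing to prove. Otherwise, let $p$ be the largest degree below $q$ with $Z^p\neq0$. If $p\leq q/3$, Theorem \ref{split}\,(1) gives the result, since $K(\Q,q)\simeq S^q$.

Suppose that $p>q/3$. Then $p$ is even by hypothesis. In the quotient of Theorem \ref{hal}, set the even generators of degree below $p$ equal to zero. For odd generators $w$ with $|w|<q$ we have $|w|<p$, so the corresponding $f_w$ become zero. Thus the images of $f_w$ for $w$ in a basis of $Z^q$ are $s$ forms in $\Lambda Z^p$ which generate an ideal of finite codimension. It follows that
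$$\dim Z^p\leq s,\qquad p\mid q+1 .$$
By minimality $(q+1)/p\geq2$, and by assumption $(q+1)/p\leq3$.

If $q=3p-1$, Theorem \ref{split}\,(2) applies, because $s<2s^2+s-2$ for $s\geq2$. So $Y$ has a minimal model with $dZ^q=0$. For this model the above forms are all zero, which is impossible since $Z^p\neq0$.

If $q=2p-1$, the forms are quadrics without a nontrivial common zero. The quadratic part of $d$ is dual to the Whitehead product \cite[Proposition 13.16]{FHT}. Hence $[\alpha,\alpha]\neq0$ for every nonzero $\alpha\in\pi_p(Y)$. If $p>2$, then $p-1$ is odd and greater than $q/3$, so $\pi_{p-1}(Y)=0$. Proposition \ref{quad} with $e=p-1$ now gives $\pi_p(Y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $Y\simeq\B(X)$ with $X$ $\pi$-finite. The top homotopy group of $Y$ lies in odd degree by Theorem \ref{hal}, hence in degree $q$. Theorem \ref{main} gives $Y\simeq Y'\times(S^q)^s$. The space $Y'$ is finite and has only even homotopy, so it is contractible. Conversely, $\B(K(\Q^s,q-1))\simeq(S^q)^s$.

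Finally, a space with cohomology $\Q[t]/(t^{n+1})$ and $|t|$ even has minimal model $(\Lambda(t,e),de=t^{n+1})$. Its odd homotopy lies in one degree, and it is not a product of odd spheres.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Y. Bai and X. Liu, \emph{Gottlieb elements and rational homotopy types realized as classifying spaces}, Topology Appl. \textbf{373} (2025), Paper No. 109525.

\bibitem{BLX} Y. Bai, X. Liu and S. Xie, \emph{Some notes on spaces realized as classifying spaces}, Topology Appl. \textbf{356} (2024), Paper No. 109030.

\bibitem{BLZ1} Y. Bai, X. Liu and J. Zha, \emph{On the rational realization of even-dimensional spheres and products of Eilenberg--MacLane spaces as classifying spaces}, arXiv:2609.04285.

\bibitem{BLZ2} Y. Bai, X. Liu and J. Zha, \emph{A complete classification of the rational realization of gap-two products of Eilenberg--MacLane spaces as classifying spaces}, arXiv:2610.11671.

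\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{H} S. Halperin, \emph{Finiteness in the minimal models of Sullivan}, Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem{J} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020), 581--610.

\bibitem{LS1} G. Lupton and S. B. Smith, \emph{Realizing spaces as classifying spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3619--3633.

\bibitem{LS2} G. Lupton and S. B. Smith, \emph{The universal fibration with fibre $X$ in rational homotopy theory}, J. Homotopy Relat. Struct. \textbf{15} (2020), 351--368.

\bibitem{LS3} G. Lupton and S. B. Smith, \emph{The structuring effect of a Gottlieb element on the Sullivan model of a space}, Homology Homotopy Appl. \textbf{25} (2023), 275--296.

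\bibitem{M} J. P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. \textbf{1} (1975), no. 155.

\bibitem{St} J. Stasheff, \emph{A classification theorem for fibre spaces}, Topology \textbf{2} (1963), 239--246.

\bibitem{S} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem{T} D. Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Mathematics 1025, Springer, 1983.

\end{thebibliography}
\end{document}
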